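\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\<{\langle}
\def\>{\rangle}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathbb D}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\U{{\mathrm U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\textbf{Optimal estimates for the distance between\\ probability density functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many Malliavin derivatives of $F-G$ are needed to control linearly the distance between the laws of two $d$ dimensional Wiener functionals. For the uniform distance between the derivatives of order $q$ of the densities, the norm of $\D^{s,p}$, $1<p<\infty$, is sufficient if and only if $s>q+1+d/p$. For the total variation and Hellinger distances one derivative is enough, in $L^1$ and $L^2$ respectively, with explicit weights depending on $F$ alone. There $G$ may be degenerate and need not have a second derivative. This yields the optimal H\"older exponent under a small ball condition on the Malliavin determinant. We also sharpen the estimate of Bally and Caramellino in their abstract framework, which covers jump type equations.
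\end{abstract}

\parindent 0pt
\parskip 4pt

\textbf{Keywords}: Malliavin calculus, total variation distance, Hellinger distance, fractional Sobolev spaces, Lipschitz truncation.

\textbf{MSC}: 60H07, 60E15.

\section{Introduction}

This paper studies how the law of a $d$ dimensional Wiener functional depends on the functional. Bally and Caramellino \cite[Theorems 2.1 and 2.9]{BC14} considered two non degenerate functionals $F$ and $G$ with $q+3$ Malliavin derivatives. They proved that the derivatives up to order $q$ of the two densities differ by at most a constant times $\|F-G\|_{q+2,p}+\|LF-LG\|_{q,p}$, for some large $p$. Theorem \ref{ThD} replaces this quantity by $\|F-G\|_{s,p}$, for any $p>1$ and any $s>q+1+d/p$, and this range is exact. It requires $q+2+\varepsilon$ derivatives of $F$ and $q+1+\varepsilon$ derivatives of $G$, and it has a version in which $G$ may be degenerate.

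For integral distances the loss $d/p$ disappears. The simplest case of Theorem \ref{ThH} is
\begin{equation}\label{intro}
d_{TV}(F,G)\leq C_d\,\E\big(|\sigma_F^{-1/2}D(F-G)|+K_F\,|\sigma_F^{-1/2}(F-G)|\big),
\end{equation}
where $\sigma_F$ is the Malliavin covariance matrix and $K_F=1+|\sigma_F^{-1/2}D^2F|+|\sigma_F^{-1/2}LF|$. This holds for \emph{every} $G\in(\D^{1,1})^d$. These two theorems use the Gaussian structure. In the abstract framework of \cite{BC14} we improve the original estimate under the original hypotheses (Theorem \ref{ThA}), but we do not know whether (\ref{intro}) holds there.

Let us compare with earlier work. The case $q=0$ of the estimate of \cite{BC14} is in \cite{BC13}, where it is stated for $p>d$. That paper also has a lower bound which uses the covariance matrix of only one functional, and the second derivatives of both. He, Ren and Zhang \cite{HRZ}, continuing the work of Watanabe \cite{W}, bound the difference of two Donsker delta functionals by fractional norms of $F-G$ of order larger than $2$. Bally, Caramellino and Poly \cite{BCP} bound the distance between densities by the power $1-\varepsilon$ of the Wasserstein distance. This bound is not linear, and the smoothness it requires grows as $\varepsilon\to0$.

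For the total variation distance, qualitative continuity with respect to first order Sobolev norms is proved in \cite{ABP} and \cite{MP}. When $d=1$, an inequality like (\ref{intro}) follows by integrating by parts against a primitive of the test function (compare \cite{NP}), a device which is not available for $d\geq 2$. The closest result we know in that case is due to Kosov and Zhukova \cite{KZ}. For $F,G\in(\D^{2,p})^d$ and a small ball estimate of order $\kappa\leq1$ on $\det\sigma_F$, they obtain $d_{TV}(F,G)\leq C\|F-G\|_{1,p}^{\beta}$ with $\beta=(1/\kappa+2d/p)^{-1}<1$. Corollary \ref{Cor} dispenses with the second derivatives of $G$, allows all $\kappa>0$ and $p\geq1$, and reaches the exponent $1$. We also show that its exponent, and hence theirs, is optimal.

The method is to write the Wiener measure as an average of measures on random $d$ dimensional tori, carried by regions where $F$ is a local diffeomorphism. It combines the Gaussian rotations of Maurey and Pisier (see \cite{P}) with the idea of stratification \cite{DLS}. On each torus we use three classical tools: the homotopy formula of degree theory, Lipschitz truncation \cite{AF}, and the bound of the Hellinger distance by the integral of the score along a path.

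Section \ref{main} contains the statements and Section \ref{proofs} the proofs of the three theorems. The examples showing optimality are in Section \ref{examples}.

\section{Main results}\label{main}

\subsection{The distance between densities on the Wiener space}

We realize the Wiener space as $\Omega=\R^{\N}$ with the standard Gaussian product measure $\P$, and refer to \cite{N} for Malliavin calculus. Simple functionals are smooth functions of finitely many coordinates whose derivatives have polynomial growth. We write $D$ for the derivative, $\delta$ for the divergence, $L=\delta D$ and $\sigma_F^{ij}=\<DF^i,DF^j\>$. The symbol $|\cdot|$ denotes Euclidean and Hilbert--Schmidt norms.

For $s\geq0$ and $1<p<\infty$, the space $\D^{s,p}$ has the norm $\|F\|_{s,p}=\|(I+L)^{s/2}F\|_p$. We also set $\|F\|_{1,1}=\|F\|_1+\|DF\|_1$. We use the following standard facts, which also hold for Hilbert valued functionals. Simple functionals are dense. For integer $s$ the norm is equivalent to $\sum_{k\leq s}\|D^kF\|_p$, and $D$ and $\delta$ are bounded from $\D^{s+1,p}$ to $\D^{s,p}$ for all $s$ (Meyer's inequalities). For fixed $p$ the spaces $\D^{s,p}$ form a complex interpolation scale.

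Given a localizing variable $0\leq\Theta\leq1$, let $d\P_\Theta=\Theta\,d\P$, with integral $\E_\Theta$. The law of $F$ under $\P_\Theta$ is $\mu_{F,\Theta}$ and its density is $p_{F,\Theta}$. Put
$$
\U_{t,n}(F)=1+\|F\|_{t,n}+\E_\Theta\big((\det\sigma_F)^{-n}\big),\qquad \Pi_F(y)=\P_\Theta(|F-y|<2).
$$

\begin{theorem}\label{ThD}
Let $q\geq0$ be an integer, $1<p<\infty$, $s>q+1+d/p$ and $\varepsilon>0$. There exist $C,a,b>0$ and $n>1$, depending only on $d,q,p,s,\varepsilon$, with the following property. Suppose that
$$
\U:=\U_{q+2+\varepsilon,n}(F)+\|\Theta\|_{q+1+\varepsilon,n}<\infty\quad\mbox{and}\quad F-G\in(\D^{s,p})^d.
$$
Then $p_{F,\Theta}\in C^q(\R^d)$, and the estimates below hold for all $y\in\R^d$ and $|\alpha|\leq q$.

\textbf{A}. If $\U':=\U_{q+1+\varepsilon,n}(G)<\infty$, then $p_{G,\Theta}\in C^q(\R^d)$ and
\begin{equation}\label{DA}
|\partial_\alpha p_{F,\Theta}(y)-\partial_\alpha p_{G,\Theta}(y)|\leq C(\U\U')^a\big(\Pi_F(y)+\Pi_G(y)\big)^b\,\|F-G\|_{s,p}.
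\end{equation}

\textbf{B}. With no further assumption on $G$, there is $\widetilde p\in C^q(\R^d)$ such that $0\leq\widetilde p(y)dy\leq\mu_{G,\Theta}$ and
\begin{equation}\label{DB}
|\partial_\alpha p_{F,\Theta}(y)-\partial_\alpha\widetilde p(y)|\leq C\,\U^a\,\Pi_F(y)^b\,\|F-G\|_{s,p}.
\end{equation}
\end{theorem}

Section \ref{examples} shows that (\ref{DA}) fails for $s\leq q+1+d/p$, however smooth $F$ and $G$ are. It also fails if $F$ has only $q+2$ derivatives.

\subsection{Total variation and Hellinger distances}

If two finite positive measures $\mu,\mu'$ have densities $u,u'$ with respect to some measure $\mu_0$, we set
$$
h_p(\mu,\mu')=\big\|u^{1/p}-(u')^{1/p}\big\|_{L^p(\mu_0)},\qquad 1\leq p<\infty.
$$
Thus $h_2$ is the Hellinger distance, and $h_1$ gives $d_{TV}(F,G)=\sup_{|\phi|\leq1}|\E\phi(F)-\E\phi(G)|$. For a vector or tensor $z$ with $d$ components we write $|z|_F=|\sigma_F^{-1/2}z|$. So $K_F=1+|D^2F|_F+|LF|_F$.

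\begin{theorem}\label{ThH}
Let $1\leq p<\infty$ and let $F\in(\D^{2,m})^d$ with $m\geq p$, $m>1$. Let $\vartheta\in\D^{1,p}$ take values in $[0,1]$, with $\det\sigma_F>0$ a.s.\ on $\{\vartheta>0\}$. For every $G\in(\D^{1,p})^d$, setting $R=G-F$, one has
\begin{equation}\label{H}
h_p(\mu_{F,\vartheta^p},\mu_{G,\vartheta^p})\leq C\,\big\|\vartheta|DR|_F+(\vartheta K_F+|D\vartheta|)\,|R|_F\big\|_p .
\end{equation}
The constant depends only on $d$ and $p$, and the integrand is taken to be zero on $\{\vartheta=0\}$.
\end{theorem}

The choice $\vartheta=1$, $p=1$ gives (\ref{intro}). The localization allows us to treat weakly non degenerate functionals.

\begin{corollary}\label{Cor}
Let $m>1$, $p\geq1$ and $\kappa>0$, and suppose that
$$
\nu:=\frac1\kappa+\frac{2d-1}{m}+\frac1p\neq1.
$$
If $\|F\|_{2,m}\leq A$ and $\P(\det\sigma_F\leq t)\leq At^\kappa$ for all $t>0$, then
$$
d_{TV}(F,G)\leq C\,\|F-G\|_{1,p}^{\min(1,1/\nu)}
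$$
whenever $F-G\in(\D^{1,p})^d$. The constant depends only on $d,m,p,\kappa,A$.
\end{corollary}

If $\nu=1$, every exponent below $1$ is obtained by decreasing $\kappa$.

From now on $\psi$ is a fixed smooth non increasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $\sigma_F^{-1/2}DF$ has operator norm $1$, we have $|\sigma_F^{-1/2}(D\sigma_F)\sigma_F^{-1/2}|\leq2|D^2F|_F$. Consequently
\begin{equation}\label{trace}
|D\tr\sigma_F^{\pm1}|\leq C\,|D^2F|_F\,\tr\sigma_F^{\pm1}.
\end{equation}

\textbf{Proof of Corollary \ref{Cor}}. Put $\Lambda=1+\tr\sigma_F^{-1}$ and $\Gamma=1+|D^2F|+|LF|$, so that $\|\Gamma\|_m\leq C$. Define $k$ by $1/k=1/\kappa+(2d-2)/m$. Then $\nu=1/k+1/m+1/p$. We have $\tr\sigma_F^{-1}\leq C|DF|^{2d-2}/\det\sigma_F$. Distinguishing whether or not $|DF|>t^{k/m}$, we get $\P(\Lambda>t)\leq Ct^{-k}$.

The variable $\vartheta=\psi(\Lambda/t)$ is a $C^1$ Lipschitz function of $DF$, and $|D\vartheta|\leq CK_F1_{\{\Lambda\leq2t\}}$ by (\ref{trace}). So Theorem \ref{ThH} for $h_1$ gives
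\begin{equation}\label{cor1}
d_{TV}(F,F+R)\leq Ct^{-k}+C\,\E\big(\Lambda1_{\{\Lambda\leq2t\}}(|DR|+\Gamma|R|)\big).
\end{equation}
If $\nu<1$, let $t\to\infty$ and apply H\"older's inequality.

Let $\nu>1$. We may assume that $\|R\|_{1,p}=\eta^\nu$ with $0<\eta\leq1$, and we take $t=\eta^{-1/k}$. Replace $R$ by its projection on the ball of radius $\eta^{\nu-1/p}$. This changes $R$ with probability at most $C\eta$ and increases neither $|R|$ nor $|DR|$. For $n>k$ and $l\geq p$ we then have
$$
\|\Lambda1_{\{\Lambda\leq2t\}}\|_n\leq C\eta^{1/n-1/k},\qquad\|R\|_l\leq C\eta^{\nu-1/p+1/l}.
$$
As $\nu>1$, we can choose such $n,l$ with $1/n+1/l+1/m=1$. The term of (\ref{cor1}) containing $\Gamma|R|$ is then at most $C\eta$. With $1/n_1=\min(1/n,1-1/p)$, the term containing $|DR|$ is at most $C\eta^{1/n_1+1/m+1/p}\leq C\eta$. $\square$

\subsection{The abstract integration by parts framework}

In this subsection we work in the setting of \cite[Section 2.1]{BC14}. The noise is a random vector $V\in\R^J$, the algebra $\mathcal S$ consists of the smooth functions of $V$ whose derivatives have polynomial growth, and $D_i=\pi_i(V)\partial_i$ for given weights $\pi_i$. Under the assumptions made there, $D$ has an adjoint $\delta$, and $L=\delta D$. One sets $|F|_{1,l}=\sum_{k=1}^l|D^kF|$ and $|F|_l=|F|+|F|_{1,l}$. We denote by $\|F\|_{l,p,\Theta}$ the norm of $|F|_l$ in $L^p(\P_\Theta)$. For $F,G\in\mathcal S^d$ and $\Theta\in\mathcal S$ with values in $[0,1]$, put
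$$
\mathcal W_j=2+|\ln\Theta|_{1,j+1}+\sum_{X\in\{F,G\}}\big(|X|_{1,j+2}+|LX|_j+(\det\sigma_X)^{-1}\big).
$$
By $\mathrm Q_j(y)$ we mean a quantity $C(1+\E_\Theta(\mathcal W_j^n))^a(\Pi_F(y)+\Pi_G(y))^b$, in which $C,a,b,n>0$ depend only on $d$ and on the exponents in the statement.

\begin{theorem}\label{ThA}
\textbf{A}. Let $1<r<p<\infty$ and let $\mathcal W_j$ have all moments under $\P_\Theta$. For $|\alpha|\leq j$ and $y\in\R^d$,
$$
\|\partial_\alpha p_{F,\Theta}-\partial_\alpha p_{G,\Theta}\|_{L^r(B(y,1))}\leq\mathrm Q_j(y)\,\|F-G\|_{j+1,p,\Theta}.
$$
\textbf{B}. Let $d<p<\infty$, $d/p<\tau\leq1$, and let $\mathcal W_{q+1}$ have all moments under $\P_\Theta$. For $|\alpha|\leq q$ and $y\in\R^d$,
$$
|\partial_\alpha p_{F,\Theta}(y)-\partial_\alpha p_{G,\Theta}(y)|\leq\mathrm Q_{q+1}(y)\,\|F-G\|_{q+1,p,\Theta}^{1-\tau}\,\|F-G\|_{q+2,p,\Theta}^{\tau}.
$$
\end{theorem}

The hypothesis of \textbf{B} is that of \cite[Theorem 2.1 B]{BC14}. The bound obtained there corresponds to $\tau=1$ and $p$ large, with the additional term $\|LF-LG\|_{q,p,\Theta}$. Unlike in Theorem \ref{ThD}, all norms here are localized.

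\section{Proofs of the main theorems}\label{proofs}

\subsection{Restriction to random tori}

Let $\T=(\R/2\pi d^{-1/2}\mathbb Z)^d$, with its normalized Lebesgue measure $dx$. We write $f_\#\rho$ for the image of $\rho\,dx$ under $f$, and also for the density of this image. The H\"older spaces are denoted by $C^t$. Take independent $w_1,\ldots,w_{2d}$ of law $\P$ and set
$$
W(x)=d^{-1/2}\sum_{j=1}^d\big(w_j\cos(\sqrt d\,x_j)+w_{d+j}\sin(\sqrt d\,x_j)\big),\qquad x\in\T.
$$
Computing covariances gives the following for each fixed $x$. The sequences $W,\partial_1W,\ldots,\partial_dW$ are independent of law $\P$. Moreover
\begin{equation}\label{W2}
\partial_i\partial_jW=1_{\{i=j\}}(Y_j-W),
\end{equation}
where $Y_j$ is independent of $W$ and has independent $N(0,d-1)$ coordinates. For a functional $X$ we put $\widehat X(x)=X(W(x))$. We denote by $\mathcal N$ a $d\times d$ matrix of independent standard Gaussian variables.

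\begin{lemma}\label{torus}
Let $1<p<\infty$ and $0\leq t<s-d/p$. If $X\in\D^{s,p}$ takes values in a separable Hilbert space, then $\widehat X$ has a version such that
$$
\E\big(\|\widehat X\|_{C^t(\T)}^p\big)\leq C\|X\|_{s,p}^p.
$$
If $X$ is $\R^d$ valued and $t\geq1$, the law of $\nabla\widehat X(x)$ given $W(x)$ is that of $\widehat\sigma_X(x)^{1/2}\mathcal N$.
\end{lemma}

\textbf{Proof}. Let $X$ be simple. The functional $X(W(0))$ on $\Omega^{2d}$ has the same Sobolev norms as $X$. We obtain $\widehat X(x)$ by composing it with the rotations of angles $\sqrt d\,x_j$ in the planes $(w_j,w_{d+j})$. These rotations commute and preserve the measure. Their generators are $\sqrt d$ times
$$
\<w_{d+j},D_{w_j}\>-\<w_j,D_{w_{d+j}}\>=\delta_{w_{d+j}}D_{w_j}-\delta_{w_j}D_{w_{d+j}},
$$
the second order terms on the right cancelling each other. By Meyer's inequalities the generators map $\D^{k+1,p}$ boundedly into $\D^{k,p}$. So $X\mapsto\widehat X$ is bounded from $\D^{k,p}$ to $L^p(\Omega^{2d};W^{k,p}(\T))$ for every integer $k$. By complex interpolation it is bounded from $\D^{s,p}$ to $L^p(\Omega^{2d};H^{s,p}(\T))$, and the Bessel potential space $H^{s,p}(\T)$ embeds in $C^t(\T)$ (see \cite{T}).

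For simple $X$ the last assertion follows from $\partial_j\widehat X=\<DX(W),\partial_jW\>$. It extends by approximation. $\square$

\subsection{Images of measures on the torus}

This subsection is deterministic. The maps $f,g,r,v$ go from $\T$ to $\R^d$.

\begin{lemma}\label{homotopy}
Let $f\in C^2$ and let $v$ and $u:\T\to\R$ be Lipschitz. Put $f_t=f+tv$ and $J_t=\det\nabla f_t$. For $0\leq\tau\leq1$,
\begin{equation}\label{hom}
(f_\tau)_\#(J_\tau u)-f_\#(J_0u)=-\int_0^\tau(f_t)_\#\<\adj(\nabla f_t)v,\nabla u\>\,dt.
\end{equation}
\end{lemma}

\textbf{Proof}. Let $v$ be smooth and $\phi\in C_c^\infty(\R^d)$. The columns of the adjugate matrix $\adj(\nabla f_t)$ are divergence free (Piola's identity). Hence
$$
\dv\big(\phi(f_t)\adj(\nabla f_t)v\big)=J_t\<\nabla\phi(f_t),v\>+\phi(f_t)\partial_tJ_t=\partial_t\big(\phi(f_t)J_t\big).
$$
Multiply by $u$ and integrate in $x$ and $t$. For Lipschitz $v$, mollify and use dominated convergence. $\square$

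\begin{lemma}\label{push}
Let $0<\theta<1$, $M\geq2$, $\|g\|_{C^{q+1+\theta}}\leq M$ and $\rho\in C^q(\T)$. If $|\det\nabla g|\geq1/M$ on the support of $\rho$, then $g_\#\rho\in C^q(\R^d)$ and $\|g_\#\rho\|_{C^q}\leq M^a\|\rho\|_{C^q}$, with $a=a(d,q,\theta)$.
\end{lemma}

\textbf{Proof}. At a point $x_0$ of the support, $|\nabla g(x_0)^{-1}|\leq CM^d$. So $|\nabla g(x_0)^{-1}\nabla g-I|\leq1/2$ on the ball $B(x_0,M^{-a_1})$, for a suitable $a_1$. On this ball $g$ is a diffeomorphism, and the derivatives of orders $1,\ldots,q+1$ of its inverse are bounded by a power of $M$. Cover the support by $CM^{a_1d}$ such balls, and take a subordinate partition of unity $(\varphi_i)$ whose $C^q$ norms are bounded by a power of $M$. Each $g_\#(\varphi_i\rho)$ is a fixed multiple of $(\varphi_i\rho/|\det\nabla g|)\circ g^{-1}$. Summing over $i$ gives the result. $\square$

We turn to $h_p$, which is a distance and satisfies $h_p^p\leq h_1$. The function $|s^{1/p}-t^{1/p}|^p$ is convex and homogeneous of degree one on $\R_+^2$. This gives the usual dual formula for divergences: $h_p^p(\mu,\mu')$ is the supremum of $\int\phi\,d\mu+\int\phi'd\mu'$ over the bounded continuous, or equivalently bounded Borel, pairs $(\phi,\phi')$ with $s\phi+t\phi'\leq|s^{1/p}-t^{1/p}|^p$ for all $s,t\geq0$. Therefore $h_p$ is lower semicontinuous for weak convergence and does not increase when the same map is applied to both measures. Also, for any positive mixing measure,
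\begin{equation}\label{mix}
h_p^p\Big(\int\mu_z\,dz,\int\mu_z'\,dz\Big)\leq\int h_p^p(\mu_z,\mu_z')\,dz.
\end{equation}

\begin{lemma}\label{local}
Let $f\in C^2$ and let $r$ and $\zeta:\T\to[0,1]$ be Lipschitz. Suppose that $|\nabla f-I|\leq1/4$ on $\{\zeta>0\}$. Then, with $C=C(d,p)$,
$$
h_p\big(f_\#\zeta^p,(f+r)_\#\zeta^p\big)\leq C\,\big\||\nabla r|+|r|(|\nabla\zeta|+\zeta|\nabla^2f|)\big\|_{L^p(\T)}.
$$
\end{lemma}

\textbf{Proof}. \textbf{Step 1: truncation.} Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla r|$. Recall (see \cite{AF}) that
$$
|r(x)-r(x')|\leq C\,\mathrm{dist}(x,x')\big(\mathcal M(x)+\mathcal M(x')\big).
$$
So, for $c=c(d)$ small, the restriction of $r$ to $\{\mathcal M\leq c\}$ extends to a Lipschitz map $v$ with $|\nabla v|\leq1/4$. Let $E=\{v\neq r\}$. The weak type maximal inequality, which holds for $p=1$ as well, gives
\begin{equation}\label{trunc}
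|E|^{1/p}\leq C\|\nabla r\|_p,\qquad\mbox{hence}\qquad\|\nabla v\|_p\leq C\|\nabla r\|_p.
\end{equation}
The map $v$ may be much larger than $r$ on $E$, so we reduce the weight there. For $\epsilon>0$ set
$$
\lambda=\min\Big(1,\frac{|r|+\epsilon}{|v|+\epsilon}\Big),\qquad\xi=\lambda\zeta.
$$
Then $\lambda$ is Lipschitz and equals $1$ outside $E$. Moreover
\begin{equation}\label{lambda}
\lambda|v|\leq|r|+\epsilon,\qquad|v||\nabla\lambda|\leq|\nabla r|+|\nabla v|\quad\mbox{a.e.}
\end{equation}
Replacing $(r,\zeta)$ by $(v,\xi)$ changes each of the two measures by at most $2|E|$ in $h_1$, hence by at most $C\|\nabla r\|_p$ in $h_p$. It remains to compare $f_\#\xi^p$ and $(f+v)_\#\xi^p$.

\textbf{Step 2: homotopy.} Use Lemma \ref{homotopy} with $u=\xi^p/J_0$, and put $\mu_t=(f_t)_\#(J_tu)$. On $\{\xi>0\}$ we have $|\nabla f_t-I|\leq1/2$, so $J_t$ lies between two positive constants. Thus $\mu_t$ is a positive measure, and by the area formula it has a density $\pi_t$. We have $\mu_0=f_\#\xi^p$ and
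$$
h_p\big(\mu_1,(f+v)_\#\xi^p\big)\leq\big\|\xi\big((J_1/J_0)^{1/p}-1\big)\big\|_p\leq C\|\nabla v\|_p.
$$
Since $\nabla u=0$ a.e.\ on $\{u=0\}$, we may write $-\<\adj(\nabla f_t)v,\nabla u\>=S_tJ_tu$, where
$$
\xi|S_t|\leq C|v|\big(|\nabla\xi|+\xi|\nabla^2f|\big).
$$
Let $s_t(f_t)$ be the conditional expectation of $S_t$ given $f_t$ under $J_tu\,dx$. By (\ref{hom}) we can choose versions such that $\pi_\tau=\pi_0+\int_0^\tau s_t\pi_t\,dt$. Differentiating $(\pi_t+\epsilon')^{1/p}$ and letting $\epsilon'\to0$, we find $|\pi_1^{1/p}-\pi_0^{1/p}|\leq\int_0^1|s_t|\pi_t^{1/p}dt$. The inequalities of Minkowski and Jensen give
$$
h_p(\mu_0,\mu_1)\leq\int_0^1\|S_t\|_{L^p(J_tu\,dx)}\,dt\leq C\big\||v|(|\nabla\xi|+\xi|\nabla^2f|)\big\|_p.
$$
By (\ref{lambda}) the last integrand is at most $|\nabla r|+|\nabla v|+(|r|+\epsilon)(|\nabla\zeta|+\zeta|\nabla^2f|)$. Use (\ref{trunc}) and let $\epsilon\to0$. $\square$

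A partition of unity in the values of the weight and of $\nabla f$ removes the normalizations in this lemma.

\begin{proposition}\label{global}
Let $f\in C^2$ and let $r$ and $\eta\geq0$ be Lipschitz, with $\nabla f$ invertible on $\{\eta>0\}$. On this set define
$$
e=\eta|(\nabla f)^{-1}\nabla r|+|(\nabla f)^{-1}r|\big(|\nabla\eta|+\eta|(\nabla f)^{-1}\nabla^2f|\big),
$$
and let $e=0$ elsewhere. Then $h_p(f_\#\eta^p,(f+r)_\#\eta^p)\leq C(d,p)\|e\|_{L^p(\T)}$.
\end{proposition}

\textbf{Proof}. Let $\mathfrak m$ be a right Haar measure on the group $(0,\infty)\times GL_d(\R)$. The set $O=\{(c,Q):1/2<c<2,\ |Q-I|<1/4\}$ has finite measure. Fix $\varphi,\widetilde\varphi\in C_c^\infty(O)$ with values in $[0,1]$, such that $\varphi\not\equiv0$ and $\widetilde\varphi=1$ on the support of $\varphi$. For $(c,Q)$ in the group put
$$
\zeta_{c,Q}=\varphi(c\eta,Q\nabla f),\qquad r_{c,Q}=\widetilde\varphi(c\eta,Q\nabla f)\,Qr.
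$$
By right invariance, $\int c^{-p}\zeta_{c,Q}^p\,d\mathfrak m=c_0\eta^p$ for a constant $c_0>0$. Apply (\ref{mix}), and then the invariance of $h_p$ under the bijection $y\mapsto Qy$. This gives
$$
h_p^p\big(f_\#\eta^p,(f+r)_\#\eta^p\big)\leq C\int c^{-p}\,h_p^p\big((Qf)_\#\zeta_{c,Q}^p,(Qf+r_{c,Q})_\#\zeta_{c,Q}^p\big)\,d\mathfrak m.
$$
Where $(c\eta,Q\nabla f)\in O$, we have $1/2<c\eta<2$ and $|Qz|\leq2|(\nabla f)^{-1}z|$. At such points both cut-off factors have gradient at most $Cc(|\nabla\eta|+\eta|(\nabla f)^{-1}\nabla^2f|)$. So the integrand of Lemma \ref{local} for the triple $(Qf,r_{c,Q},\zeta_{c,Q})$ is at most $Cc\,e\,1_O(c\eta,Q\nabla f)$. The right hand side above is therefore at most
$$
C\int_\T e^p\int1_O(c\eta,Q\nabla f)\,d\mathfrak m\,dx=C\,\mathfrak m(O)\int_\T e^p\,dx.\qquad\square
$$

\subsection{Proof of Theorem \ref{ThD}}

\textbf{Step 1: notation.} Fix $0<\theta<\min(1,\varepsilon,s-q-1-d/p)$. Put $R=G-F$, $f=\widehat F$, $r=\widehat R$, $g=f+r$, and
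\begin{align*}
\Delta&=\|r\|_{C^{q+1+\theta}}+\|\widehat{DR}\|_{C^q},\\
M&=2+\|f\|_{C^{q+2+\theta}}+\|\widehat{DF}\|_{C^{q+1+\theta}}+\|\widehat\Theta\|_{C^{q+1+\theta}}.
\end{align*}
In case \textbf{A} we add $\|g\|_{C^{q+1+\theta}}+\|\widehat{DG}\|_{C^{q+\theta}}$ to $M$ and set $\U_*=\U\U'$. In case \textbf{B} we set $\U_*=\U$. For $n>d/(\varepsilon-\theta)$, Lemma \ref{torus} gives
\begin{equation}\label{moments}
\|\Delta\|_p\leq C\|R\|_{s,p},\qquad\|M\|_n\leq C\U_*.
\end{equation}
Let $M_k=2^kM$. The exponent $a$ below may change from line to line, but it never depends on $k$ or $n$.

\textbf{Step 2: decomposition of the laws.} Put $\beta_0(t)=1-\psi(2t)$, and $\beta_k(t)=\beta_0(2^kt)-\beta_0(2^{k-1}t)$ for $k\geq1$. Then $\sum_k\beta_k=1_{(0,\infty)}$. The function $\widetilde\beta_k=\sum_{|j-k|\leq2}\beta_j$ equals $1$ within distance $2^{-k-2}$ of the support of $\beta_k$. Choose $0\leq\chi\in C_c^\infty(GL_d(\R))$ with $\E\chi(\mathcal N^T\mathcal N)=1$. Define
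$$
\Psi_k(\sigma,Z)=\beta_k(\det\sigma)\chi(Z^T\sigma^{-1}Z),\quad\omega_{F,k}=\Psi_k(\widehat\sigma_F,\nabla f),\quad\omega_{G,k}=\Psi_k(\widehat\sigma_G,\nabla g).
$$
The function $\Psi_k$ is smooth, and each of its derivatives is bounded by a power of $2^k(2+|\sigma|+|Z|)$. On its support $|\det Z|\geq c2^{-k/2}$. By Lemma \ref{torus}, $\E(\omega_{F,k}(x)\mid W(x))=\beta_k(\det\widehat\sigma_F(x))$. Since $\det\sigma_F>0$ $\P_\Theta$-a.e., it follows that
\begin{equation}\label{dec}
\mu_{F,\Theta}=\sum_k\E\big(f_\#(\widehat\Theta\omega_{F,k})\big),\qquad\mu_{G,\Theta}=\sum_k\E\big(g_\#(\widehat\Theta\omega_{F,k})\big).
\end{equation}
In case \textbf{A} we have in the same way
\begin{equation}\label{decG}
\mu_{G,\Theta}=\sum_k\E\big(g_\#(\widehat\Theta\omega_{G,k})\big).
\end{equation}

\textbf{Step 3: summability.} Fix $y$ and let $B=B(y,1)$. Let $\phi_y$ be a translate of a fixed smooth function, with $1_{B(y,3/2)}\leq\phi_y\leq1_{B(y,2)}$. Set
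$$
z_{F,k}=\widehat\Theta\,\phi_y(f)\,\widetilde\beta_k(\det\widehat\sigma_F),\qquad N_{F,k}=\|z_{F,k}\|_{C^{q+1}}.
$$
In case \textbf{A} define $z_{G,k}$ likewise, and let $N_{G,k}=\|z_{G,k}\|_{C^q}$.

Since $\|z_{F,k}\|_{C^{q+1+\theta}}\leq M_k^a$, interpolation with $L^1(\T)$ gives $N_{F,k}\leq M_k^a\|z_{F,k}\|_{L^1}^\tau$ for all small $\tau>0$. We fix such a $\tau\leq1/(2p')$, where $p'=p/(p-1)$. By the inequalities of Cauchy--Schwarz and Markov,
$$
\E\|z_{F,k}\|_{L^1}=\E_\Theta\big(\phi_y(F)\widetilde\beta_k(\det\sigma_F)\big)\leq C\big(\Pi_F(y)\,2^{-kn}\,\U\big)^{1/2}.
$$
We also have $\big\|M_k^a\|z_{F,k}\|_{L^1}^\tau\big\|_{p'}\leq2^{ka}\|M\|_{2ap'}^a(\E\|z_{F,k}\|_{L^1})^\tau$. Hence, for any given $a$ and for $n$ large enough,
\begin{equation}\label{sum}
\sum_k\|M_k^aN_{F,k}\|_{p'}\leq C\,\U_*^{a'}\,\Pi_F(y)^{\tau/2}
\end{equation}
with some $a'$. In case \textbf{A} the same holds with $G$ in place of $F$.

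\textbf{Step 4: proof of B.} Let $\Omega_k=\{\Delta\leq M_k^{-a_0}\}$ and $f_t=f+tr$. We take $a_0$ so large that on $\Omega_k$
$$
|r|\leq1/2,\qquad|\det\widehat\sigma_G-\det\widehat\sigma_F|\leq2^{-k-2},
$$
and $|\det\nabla f_t|\geq c2^{-k/2-1}$ on the support of $\omega_{F,k}$ for $0\leq t\leq1$.

Put $\rho=z_{F,k}\omega_{F,k}$, so that $\|\rho\|_{C^{q+1}}\leq M_k^aN_{F,k}$. On the ball $B$ we have $f_\#(\widehat\Theta\omega_{F,k})=f_\#\rho$. On the event $\Omega_k$ the same is true with $g$ in place of $f$. Lemma \ref{push} gives
\begin{equation}\label{single}
\|f_\#\rho\|_{C^q}\leq M_k^aN_{F,k}.
\end{equation}
Together with (\ref{dec}) and (\ref{sum}), this shows that $p_{F,\Theta}\in C^q$.

On $\Omega_k$, Lemma \ref{homotopy} with $v=r$ and $u=\rho/J_0$ yields
$$
g_\#\rho-f_\#\rho=g_\#\big((J_0-J_1)u\big)-\int_0^1(f_t)_\#\<\adj(\nabla f_t)r,\nabla u\>\,dt.
$$
Both weights on the right have $C^q$ norm at most $M_k^aN_{F,k}\Delta$, and Lemma \ref{push} applies to every $f_t$. Outside $\Omega_k$ we use (\ref{single}) and $1\leq M_k^{a_0}\Delta$. In both cases
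\begin{equation}\label{key}
\big\|1_{\Omega_k}g_\#(\widehat\Theta\omega_{F,k})-f_\#(\widehat\Theta\omega_{F,k})\big\|_{C^q(B)}\leq M_k^aN_{F,k}\Delta.
\end{equation}
Define $\widetilde p=\sum_k\E(1_{\Omega_k}g_\#(\widehat\Theta\omega_{F,k}))$. This definition does not involve the chosen point $y$, and $0\leq\widetilde p\leq\mu_{G,\Theta}$ as measures by (\ref{dec}). Take expectations in (\ref{key}) and sum over $k$. H\"older's inequality, (\ref{moments}) and (\ref{sum}) give $\widetilde p\in C^q$ and (\ref{DB}), with $\U_*$ in place of $\U$.

\textbf{Step 5: proof of A.} Let $\omega_k=\omega_{G,k}-1_{\Omega_k}\omega_{F,k}$. By (\ref{decG}),
$$
\mu_{G,\Theta}-\widetilde p=\sum_k\E\big(g_\#(\widehat\Theta\omega_k)\big).
$$
We have $\|\omega_k\|_{C^q}\leq M_k^a\Delta$. On $\Omega_k$ this follows from the smoothness of $\Psi_k$, and outside $\Omega_k$ from $1\leq M_k^{a_0}\Delta$. On the support of $\omega_k$ we have $\widetilde\beta_k(\det\widehat\sigma_G)=1$ and $|\det\nabla g|\geq c2^{-k/2-1}$. So Lemma \ref{push} gives
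$$
\|g_\#(\widehat\Theta\omega_k)\|_{C^q(B)}=\|g_\#(z_{G,k}\omega_k)\|_{C^q(B)}\leq M_k^aN_{G,k}\Delta.
$$
We sum as in Step 4 and add the estimate obtained there. This proves that $p_{G,\Theta}\in C^q$ and gives (\ref{DA}). $\square$

\subsection{Proof of Theorem \ref{ThH}}

\textbf{Step 1: simple functionals.} Suppose that $F$ and $R$ are simple. Suppose also that $\vartheta=|\vartheta_0|$, where $\vartheta_0$ is simple and vanishes unless $\sigma_F$ belongs to a fixed compact set of invertible matrices. We do not need $\vartheta\leq1$ in this step. Choose $0\leq\chi\in C_c^\infty(GL_d(\R))$ with $\E(\chi(\mathcal N^T\mathcal N)^p)=1$. Put $f=\widehat F$, $r=\widehat R$ and
$$
\eta=\widehat\vartheta\,\chi\big(\nabla f^T\,\widehat\sigma_F^{-1}\,\nabla f\big).
$$
Then $\E(\eta(x)^p\mid W(x))=\widehat\vartheta(x)^p$. So $\mu_{F,\vartheta^p}=\E(f_\#\eta^p)$ and $\mu_{G,\vartheta^p}=\E((f+r)_\#\eta^p)$. By (\ref{mix}) and Proposition \ref{global},
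\begin{equation}\label{avg}
h_p^p(\mu_{F,\vartheta^p},\mu_{G,\vartheta^p})\leq C\int_\T\E(e(x)^p)\,dx.
\end{equation}
On $\{\eta>0\}$, the matrix $\widehat\sigma_F^{-1/2}\nabla f$ and its inverse are bounded by a constant. In particular $|(\nabla f)^{-1}z|\leq C|z|_F$, where $|\cdot|_F$ is evaluated at $W(x)$. As before (\ref{trace}), we have $|\widehat\sigma_F^{-1/2}(\partial_j\widehat\sigma_F)\widehat\sigma_F^{-1/2}|\leq2|\partial_j\widehat{DF}|_F$. Differentiating $\eta$, we obtain
$$
e\leq C\,\widehat\vartheta|\nabla r|_F+C\,|r|_F\big(|\nabla\widehat{\vartheta_0}|+\widehat\vartheta|\nabla\widehat{DF}|_F+\widehat\vartheta|\nabla^2f|_F\big).
$$
Now condition on $W(x)$. The variables $\nabla r$, $\nabla\widehat{\vartheta_0}$ and $\nabla\widehat{DF}$ become centred Gaussian. So the conditional $L^p$ norms of $|\nabla r|_F$, $|\nabla\widehat{\vartheta_0}|$ and $|\nabla\widehat{DF}|_F$ are at most $C|DR|_F$, $C|D\vartheta_0|$ and $C|D^2F|_F$. By (\ref{W2}) and the formula $LF(w)=\<DF,w\>-\tr D^2F$,
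$$
\partial_i\partial_jf=\big[D^2F(\partial_iW,\partial_jW)-1_{\{i=j\}}\tr D^2F\big]+1_{\{i=j\}}\big(\<DF,Y_j\>-LF\big).
$$
Conditionally, the bracket belongs to the second chaos, on which all $L^p$ norms are equivalent. Also $|DF|_F=\sqrt d$. So the conditional $L^p$ norm of $|\nabla^2f|_F$ is at most $CK_F$. Inserting these bounds in (\ref{avg}) gives (\ref{H}).

\textbf{Step 2: approximation.} Return to the hypotheses of the theorem. For $k\geq1$ let $\varphi_k(\sigma)=\psi(k^{-1}\tr(\sigma+\sigma^{-1}))$ if $\sigma$ is positive definite, and $\varphi_k(\sigma)=0$ otherwise. We first prove (\ref{H}) with $\vartheta\varphi_k(\sigma_F)$ in place of $\vartheta$.

Assume that $R$ is bounded. Take simple $F_i\to F$ in $\D^{2,m}$, and uniformly bounded simple $R_i\to R$ and $\vartheta_i\to\vartheta$ in $\D^{1,p}$. Apply Step 1 with $\vartheta_0=\vartheta_i\varphi_k(\sigma_{F_i})$. The integrands in (\ref{H}) converge in probability. They are dominated by a constant, independent of $i$, times
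$$
1+|DR_i|+|D\vartheta_i|+|D^2F_i|+|LF_i|,
$$
which converges in $L^p$. So the right hand sides converge. On the left hand side we use lower semicontinuity.

For general $R$, apply this to $R^{(l)}=\psi(|R|^2/l)R$ and let $l\to\infty$. This is possible because $|R^{(l)}|_F\leq|R|_F$, $DR^{(l)}\to DR$ in $L^p$, and $\sigma_F^{-1}$ is bounded where $\varphi_k(\sigma_F)\neq0$.

Finally $\vartheta\varphi_k(\sigma_F)\to\vartheta$ a.s. By (\ref{trace}), $|D(\varphi_k(\sigma_F))|\leq CK_F$ with $C$ independent of $k$. One more use of lower semicontinuity ends the proof. $\square$

\subsection{Proof of Theorem \ref{ThA}}

We use two facts. The first is the localized integration by parts formula of \cite[Section 3.3]{BC14}. Let $X\in\mathcal S^d$ and $K\in\mathcal S$, with $\det\sigma_X$ bounded away from zero on $\{K\neq0\}$. For $|\alpha|=k\geq1$ one has $\E_\Theta(\partial_\alpha\phi(X)K)=\E_\Theta(\phi(X)H_\alpha(X,K))$, where
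\begin{equation}\label{ibp}
|H_\alpha(X,K)|\leq\big(2+|X|_{1,k+1}+|LX|_{k-1}+|\ln\Theta|_{1,k}+(\det\sigma_X)^{-1}\big)^a|K|_k.
\end{equation}
The weights are obtained by iterating $H_i(X,K)=\Theta^{-1}\sum_l\delta(\Theta K(\sigma_X^{-1})^{il}DX^l)$, and the bound comes from the Leibniz rule.

The second fact concerns a positive measure $\mu$ on $\R^d$, of mass at most $1$, such that $\nabla\mu=h\mu$ with $h\in L^{2d}(\mu)$. Its density $\pi$ satisfies $\pi^{1/(2d)}\in W^{1,2d}(\R^d)$, so Morrey's inequality gives
\begin{equation}\label{morrey}
\|\pi\|_\infty\leq C\big(1+\|h\|_{L^{2d}(\mu)}\big)^{2d}.
\end{equation}

\textbf{A}. Write $\mathcal W=\mathcal W_j$, $R=G-F$ and $F_t=F+tR$. As in \cite{BC14}, we cut off the region where the segment $F_t$ may degenerate. Put
$$
Z=|R|^2+|DR|^2\tr\sigma_F^{-1},\qquad\xi=\psi(16Z),\qquad\widetilde\xi=\psi(8Z).
$$
On $\{\widetilde\xi>0\}$ we have $|R|\leq1/2$ and $\sigma_{F_t}\geq\sigma_F/4$, and $\widetilde\xi=1$ on the support of $\xi$.

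To make the weights $K$ below admissible in (\ref{ibp}), multiply them by $\Xi^{2d}$, where $\Xi=\beta_0(l\det\sigma_F)\beta_0(l\det\sigma_G)$. Since $|\Xi|_{j+1}\leq\mathcal W^a$ uniformly in $l$, the bounds are unaffected, and one lets $l\to\infty$ at the end. We omit this factor from the notation.

The laws of $F$ and $G$ under $\P_\Theta$, and the law of $F_t$ under $\widetilde\xi^{2d}\P_\Theta$, have densities bounded by $C(1+\E_\Theta(\mathcal W^n))^a$. This follows from (\ref{ibp}) and (\ref{morrey}). For the last law we use $|H_i(F_t,\widetilde\xi^{2d})|\leq\mathcal W^a\widetilde\xi^{2d-1}$.

For $\phi\in C_c^\infty(B(y,1))$ and $|\alpha|\leq j$, write
\begin{align*}
\E_\Theta\big(\partial_\alpha\phi(G)-\partial_\alpha\phi(F)\big)={}&\sum_{i=1}^d\int_0^1\E_\Theta\big(\partial_i\partial_\alpha\phi(F_t)\,\xi R^i\big)dt\\
&+\E_\Theta\big(\partial_\alpha\phi(G)(1-\xi)\big)-\E_\Theta\big(\partial_\alpha\phi(F)(1-\xi)\big).
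\end{align*}
We have $|\xi|_{j+1}\leq\mathcal W^a$, hence $|\xi R^i|_{j+1}\leq\mathcal W^a|R|_{j+1}$. The variable $1-\xi$ and its derivatives vanish on $\{Z<1/16\}$. So $|1-\xi|_j\leq\mathcal W^aZ^{1/2}$, which is at most $\mathcal W^a|R|_1$ after increasing $a$. Integrating by parts in each term, we bound the absolute value of the left hand side by
$$
\int_0^1\E_\Theta\Big(\big(|\phi(F_t)|1_{\{\widetilde\xi=1\}}+|\phi(F)|+|\phi(G)|\big)\,|R|_{j+1}\,\mathcal W^a\,1_{\{|F-y|\wedge|G-y|<2\}}\Big)dt.
$$
Apply H\"older's inequality to the four factors, with exponents $r'=r/(r-1)$, $p$, and twice $2/(1/r-1/p)$. By the density bounds, the result is at most $\mathrm Q_j(y)\|R\|_{j+1,p,\Theta}\|\phi\|_{L^{r'}}$. Statement \textbf{A} follows by duality.

\textbf{B}. Choose $r\in(d,p)$ with $d/r\leq\tau$. On the ball $B(y,1)$, the Gagliardo--Nirenberg inequality gives $\|u\|_{C^q}\leq C\|u\|_{W^{q,r}}^{1-\tau}\|u\|_{W^{q+1,r}}^\tau$. Apply it to $u=p_{F,\Theta}-p_{G,\Theta}$, and use \textbf{A} with $j=q$ and $j=q+1$. $\square$

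\section{Examples showing optimality}\label{examples}

In this section $\Theta=\vartheta=1$. We denote by $w^1,w^2,\ldots$ the coordinates on $\Omega$ and by $\gamma_d$ the standard Gaussian density on $\R^d$.

\begin{proposition}
\textbf{A}. If $s\leq q+1+d/p$, then (\ref{DA}) fails, even on a family of functionals which is bounded in every $\D^{k,n}$ and has Malliavin determinants bounded below. On such a family, no $h_p$ can be bounded by $C\|F-G\|_{s,n}$ with $s<1$, whatever $n$ is.

\textbf{B}. Theorem \ref{ThD} fails if $q+2+\varepsilon$ is replaced by $q+2$ in the hypothesis on $F$.

\textbf{C}. For $A$ large enough, the exponent in Corollary \ref{Cor} cannot be increased.
\end{proposition}

\textbf{Proof}. \textbf{A}. Let $F=(w^1,\ldots,w^d)$ and $G=F+tv(F)$, where $v=\varphi e_i/\gamma_d$ and $\varphi\in C_c^\infty(B(0,1))$. As $t\to0$, $G\to F$ in every $\D^{k,n}$ and $\sigma_G\to I$ uniformly. By the change of variables formula,
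$$
(p_G-p_F)/t\to-\dv(v\gamma_d)=-\partial_i\varphi\quad\mbox{in }C^q.
$$
Interpolation from integer orders gives $\|v(F)\|_{s,p}\leq C\|\varphi\|_{H^{s,p}(\R^d)}$. So (\ref{DA}) would imply $\|\nabla\varphi\|_{C^q}\leq C\|\varphi\|_{H^{s,p}}$ for all such $\varphi$. This Sobolev inequality is false for $s\leq q+1+d/p$.

Likewise $h_p(\mu_{F,1},\mu_{G,1})/t\to p^{-1}\|\partial_i\varphi/\gamma_d\|_{L^p(\gamma_d)}$. Oscillating functions $\varphi$ show that this limit is not bounded by $C\|\varphi\|_{H^{s,n}}$ when $s<1$. In both cases the required family is obtained from a sequence of functions $\varphi$ by letting $t$ decrease fast enough.

\textbf{B}. Let $\Phi(x)=x$ for $|x|\geq1$ and $\Phi'\geq1/2$, with $\Phi^{(q+2)}$ in every $L^n$, $n<\infty$, but not in $L^\infty$. Take $F=(\Phi(w^1),w^2,\ldots,w^d)$ and $G=F+h$, $h\in\R^d$. Then (\ref{DA}) would put the density $\pi$ of $\Phi(w^1)$ in $W^{q+1,\infty}$. Since $\Phi'=\gamma_1/\pi(\Phi)$, the derivative $\Phi^{(q+2)}$ would be bounded, a contradiction.

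\textbf{C}. Translations of a Gaussian vector exclude exponents larger than $1$. Let $\nu>1$ and $1/k=1/\kappa+(2d-2)/m$. For large $T$ put
$$
\eta=\P(w^1>T),\qquad\lambda=\eta^{1/(2k)},\qquad\ell=\lambda\eta^{1/m}.
$$
For $i=0,1,2$ let $\tau_i(x)=1-\psi(x-T-i+1)$, a function which goes from $0$ to $1$ on $[T+i,T+i+1]$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(x)=1-\tau_1(x)+\lambda\tau_1(x)(2+\cos(x/\ell))$. Set
\begin{gather*}
F^1=\Phi(w^1),\qquad F^j=\big(1+\eta^{-1/m}\tau_0(w^1)\big)w^j\quad(2\leq j\leq d),\\
G=F+2\pi\lambda\ell\,\tau_2(w^1)\,e_1.
\end{gather*}
Then $\|F\|_{2,m}\leq C$ and $\|F-G\|_{1,p}\leq C\lambda\ell\eta^{1/p}=C\eta^\nu$. The determinant
$$
\det\sigma_F=\Phi'(w^1)^2\big(1+\eta^{-1/m}\tau_0(w^1)\big)^{2d-2}
$$
is at least $1$ if $w^1\leq T+1$, and at least $\lambda^2\eta^{-(2d-2)/m}=\eta^{1/\kappa}$ otherwise. So $\P(\det\sigma_F\leq t)\leq t^\kappa$ for all $t>0$.

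We test the two laws with $\phi(y)=\exp(iy_1/(2\lambda\ell))$. For $x\geq T+2$, the quantity $\Phi(x)/(2\lambda\ell)$ equals $x/\ell+\frac12\sin(x/\ell)$ up to an additive constant. Hence
$$
|\E\phi(G)-\E\phi(F)|=\Big|\int\Upsilon(x/\ell)\big(e^{i\pi\tau_2(x)}-1\big)\gamma_1(x)\,dx\Big|,\qquad\Upsilon(u)=e^{i(u+\frac12\sin u)}.
$$
The function $\Upsilon$ is periodic, with mean $c_0=-\frac1{2\pi}\int_0^{2\pi}\sin u\,\sin(\frac12\sin u)\,du\neq0$. The contribution of $c_0$ has modulus at least $2|c_0|\P(w^1>T+3)=\eta^{1+o(1)}$ as $T\to\infty$. By an integration by parts, the contribution of $\Upsilon-c_0$ is $O(\ell\eta)$. This is negligible, because $\ell$ is a fixed positive power of $\eta$. Thus $d_{TV}(F,G)\geq\eta^{1+o(1)}$, and no exponent larger than $1/\nu$ is possible. $\square$

\end{document}
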